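# A geometric criterion and two unconditional bounds for the Rayleigh Conjecture of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Rayleigh Conjecture of order $m$ asserts that the ball has the least first Dirichlet eigenvalue of $(-\Delta)^m$ among open sets of given volume. The case $m=2$ was completed in 2026. We study arbitrary orders, and we do not settle the conjecture. Our main result is that an optimal shape is a ball as soon as a Korn-type constant of the shape is at most $4m/(2m+2-d)$. This condition involves the domain only and requires no regularity. Balls satisfy it, with room to spare when $d\ge3$. The proof adds a divergence-free correction to an averaged second variation. We also prove two unconditional results for all $m$ and $d$. The conjectured inequality holds up to the factor $2^{-d/2}$, whatever the order, and it holds exactly when the diameter is prescribed instead of the volume.

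## 1. Introduction

Let $d\geq2$ and $m\geq1$ be integers, and let $\Omega\subseteq\mathbb R^d$ be a bounded open set. Functions in $H_0^m(\Omega)$ are extended by zero. With the unitary Fourier transform, set
$$E_k(u,v)=\int_{\mathbb R^d}|\xi|^{2k}\,\hat u\cdot\overline{\hat v},\qquad E_k(u)=E_k(u,u),$$
for real scalar or vector valued functions. The first Dirichlet eigenvalue of $(-\Delta)^m$ is
$$\Gamma_m(\Omega)=\min_{\substack{u\in H_0^m(\Omega)\\u\neq0}}\frac{E_m(u)}{\int u^2}.$$

**Conjecture.** *If $B$ is a ball with $|B|=|\Omega|$, then $\Gamma_m(\Omega)\geq\Gamma_m(B)$.*

For $m=1$ this is the Faber–Krahn inequality. For $m=2$ it is Rayleigh's problem on the clamped plate. It was solved in the plane by Nadirashvili [N] and for $d=2,3$ by Ashbaugh and Benguria [AB]. Ashbaugh and Laugesen [AL] showed that the same method fails for $d\ge4$. Leylekian [L] then proved that a $C^4$ optimal shape with connected boundary is a ball under either of two conditions on its eigenfunction. The remaining dimensions were settled by Suragan [S] and by Dai, Sun and Zhang [DSZ1, DSZ2], through pointwise identities for the Hessian.

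These proofs are specific to the fourth order. For general $m$, Buoso and Lamberti [BL] showed that balls are critical shapes. We know of no published proof of the conjecture for any $m\geq3$.

We call $\Omega$ an *optimal shape* if it minimises $\Gamma_m$ among bounded open sets of the same volume. As in [L], the existence of such a shape is an assumption.

For a vector field $F$, let $\operatorname{curl}F=(\partial_iF_j-\partial_jF_i)_{i<j}$. Then
$$E_m(F)=E_{m-1}(\operatorname{div}F)+E_{m-1}(\operatorname{curl}F).\tag{1}$$
Let $K_m(\Omega)\in[1,\infty]$ be the least constant with the following property: for every $F\in H_0^m(\Omega)^d$ there is $\psi\in H_0^m(\Omega)^d$ such that
$$\operatorname{curl}\psi=\operatorname{curl}F,\qquad E_m(\psi)\leq K_m(\Omega)\,E_{m-1}(\operatorname{curl}F).\tag{2}$$
This constant is invariant under similarities. For $m=1$ it belongs to the family of constants of Korn, Friedrichs and Babuška–Aziz; see [HP].

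**Theorem 1.** *Let $2\le d\leq 2m+1$, and let $\Omega$ be an optimal shape such that*
$$K_m(\Omega)\leq\frac{4m}{2m+2-d}.\tag{K}$$
*Then $\Omega$ is a ball, up to a set of measure zero. Moreover, every ball $B$ satisfies $K_m(B)\leq2$, and hence* (K).

**Remark.** The conditions in [L] force an equality for the eigenfunction: its mean must equal that of the ball's, or $\partial_n\Delta u$ must be constant on the boundary. By contrast, (K) is an inequality on the domain alone, and it is strict for balls when $d\geq3$. Its right-hand side equals $2m$ when $d=2m$. When $d\geq2m+2$, the same proof needs no condition at all.

We have not been able to prove that optimal shapes satisfy (K), so Theorem 1 does not prove the conjecture. The next two results assume nothing. We write $\omega_d$ for the volume of the unit ball and $(a)_k=a(a+1)\cdots(a+k-1)$.

**Theorem 2.** *For all $m$ and $d$, every bounded open set $\Omega$, and a ball $B$ of the same volume,*
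$$\Gamma_m(\Omega)\ \geq\ 4^m\,m!\,(d/2)_m\Big(\frac{\omega_d}{|\Omega|}\Big)^{\frac{2m}d}\ \geq\ \prod_{k=m+1}^{2m}\Big(1+\frac d{2k}\Big)^{-1}\Gamma_m(B)\ >\ 2^{-d/2}\,\Gamma_m(B).$$

The eigenvalue of the unit ball is at least $(2m)!$, while the loss in Theorem 2 stays bounded as $m\to\infty$. For the frequencies $\Gamma_m^{1/2m}$, the ratio is at least $2^{-d/4m}$, which tends to $1$ as $m/d\to\infty$.

**Theorem 3.** *Let $B$ be a ball with the same diameter as $\Omega$. Then $\Gamma_m(\Omega)\geq\Gamma_m(B)$ for all $m$ and $d$.*

*More generally, let $p:[0,\infty)\to\mathbb R$ be continuous with at most polynomial growth. If the form $\int p(|\xi|)|\hat u|^2$ is nonnegative on $C_c^\infty(B)$, then it is nonnegative on $C_c^\infty(\Omega)$.*

Several ideas come from earlier work.

- Averaging a second variation over the conformal fields of a sphere is the device of Lawson and Simons [LS] and of Xin [X]. Second domain variations were used for the buckling load by Stollenwerk and Wagner [SW]. In our problem the plain average has the wrong sign when $d\le 2m+1$. What is new is the correction that reverses this sign, and its link with (2).
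- Theorem 2 uses Davies' method of averaging over lines [D], which Owen [O] applied to polyharmonic operators. We use it with a one-dimensional weight that sees both ends of a chord.
- Theorem 3 is closely related to Rudin's factorisation of radial positive definite functions [R], from which it can also be derived. We give a direct proof.

Section 2 establishes the corrected second variation. Section 3 contains two facts about radial sets. The three theorems are proved in Section 4, and Section 5 lists some consequences.

## 2. The corrected second variation

Let $\mathbb P$ be the projection onto divergence-free fields, that is, the Fourier multiplier $I-\xi\otimes\xi/|\xi|^2$. The field $\mathbb PF$ depends only on $\operatorname{curl}F$, and
$$E_m(\mathbb PF)=E_{m-1}(\operatorname{curl}F).$$
For $w\in H^m(\mathbb R^d)$ with compact support, put $\zeta[w]=\mathbb P(xw)$.

We use the operators
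$$R_{ji}=x_j\partial_i-x_i\partial_j,\qquad V_i=\sum_jx_jR_{ji}=|x|^2\partial_i-x_i\,x\cdot\nabla,\qquad Y_i=\sum_j\partial_jR_{ji}.$$
The vector fields $V_i$ are tangent to the spheres centred at $0$. They satisfy
$$\operatorname{div}V_i=-(d-1)x_i,\qquad\sum_ix_iV_i=0.\tag{3}$$
Brackets $\langle\cdot,\cdot\rangle$ denote the $L^2$ product.

**Lemma 4.** *Let $A=(-\Delta)^m$ and $w\in C_c^\infty(\mathbb R^d)$. Then*
$$[A,V_i]w=-2m\,A\zeta_i[w],\qquad\sum_i\big\langle[A,V_i]w,V_iw\big\rangle=m(2m+2-d)\,E_m(\zeta[w]).$$

*Proof.* The operators $R_{ji}$ and $Y_i$ commute with $\Delta$, and $[\Delta,x_j]=2\partial_j$. Hence $[\Delta,V_i]=2Y_i$, and
$$[A,V_i]=-2m(-\Delta)^{m-1}Y_i.$$
Expanding the definition of $Y_i$ gives
$$Y_iw=\partial_i\operatorname{div}(xw)-\Delta(x_iw)=-\Delta\zeta_i[w].$$
This proves the first identity.

The $R_{ji}$ commute with the Fourier transform. Therefore $\widehat{V_iw}=\mathrm i\,Y_i\hat w$ and $\widehat{Y_iw}=\mathrm i\,V_i\hat w$, where the operators on the right act in $\xi$. Put $G_i=V_i\hat w$. Then
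$$\xi\cdot G=0,\qquad R_{ji}\hat w=\frac{\xi_jG_i-\xi_iG_j}{|\xi|^2},\qquad E_m(\zeta[w])=\int|\xi|^{2m-4}|G|^2 .$$
Differentiating the middle formula and summing over $j$, we get
$$Y_i\hat w=\frac{(d-3)G_i+\xi\cdot\nabla G_i}{|\xi|^2}-\xi_i\operatorname{div}\frac{G}{|\xi|^2}.$$
The last term is orthogonal to $G$. Since $G=O(|\xi|^2)$ at the origin and decays rapidly, we may integrate by parts:
$$\begin{aligned}
\sum_i\langle(-\Delta)^{m-1}Y_iw,V_iw\rangle&=\int|\xi|^{2m-4}\Big((d-3)|G|^2+\tfrac12\,\xi\cdot\nabla|G|^2\Big)\\
&=\Big(d-3-\frac{d+2m-4}2\Big)E_m(\zeta[w]).
\end{aligned}$$
Multiplication by $-2m$ gives the second identity. ∎

**Proposition 5.** *Let $\Omega$ be an optimal shape with barycentre $0$. Let $u$ be an $L^2$-normalised first eigenfunction, and put $\Gamma=\Gamma_m(\Omega)$ and $\zeta=\zeta[u]$. Then, for all $\psi\in H_0^m(\Omega)^d$,*
$$m(2m+2-d)\,E_m(\zeta)-4m\,E_m(\zeta,\psi)+E_m(\psi)-\Gamma\int|\psi|^2\ \geq\ 0.\tag{4}$$

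*Proof.* Write $L(w,w')=E_m(w,w')-\Gamma\langle w,w'\rangle$, so that $L(u,\cdot)=0$ on $H_0^m(\Omega)$. Let $\Phi^i_t$ be the flow of $V_i$. It is globally defined, because it preserves $|x|$.

*Step 1: the energy.* Let $w,w'\in H^m_0(\Omega)$. After a change of variables, $L(w\circ\Phi_t^i,w'\circ\Phi_t^i)$ is an integral of products of derivatives of $w$ and $w'$ of order at most $m$. Its coefficients are smooth in $(t,x)$. Hence
$$L(w\circ\Phi_t^i,w'\circ\Phi_t^i)=L(w,w')+tL_1^i(w,w')+t^2L_2^i(w,w')+O(t^3),$$
where $L_1^i$, $L_2^i$ and the remainder are bounded bilinear forms on $H_0^m(\Omega)$.

For $w,w'\in C_c^\infty(\Omega)$, we have
$$L_1^i(w,w')=L(V_iw,w')+L(w,V_iw'),\qquad L_2^i(w,w)=L(V_iw,V_iw)+L(w,V_i^2w).$$
By (3), the adjoint of $V_i$ is $-V_i+(d-1)x_i$. Consequently,
$$\begin{aligned}
L_1^i(w,w')&=\langle[A,V_i]w,w'\rangle+(d-1)L(w,x_iw'),\\
L_2^i(w,w)&=\langle[A,V_i]w,V_iw\rangle+(d-1)L(w,x_iV_iw).
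\end{aligned}$$
Lemma 4 and (3) now give
$$\begin{aligned}
L_1^i(w,w')&=-2m\,E_m(\zeta_i[w],w')+(d-1)L(w,x_iw'),\\
\sum_iL_2^i(w,w)&=m(2m+2-d)\,E_m(\zeta[w]).
\end{aligned}\tag{5}$$
Both sides of these identities are continuous on $H_0^m(\Omega)$. So they hold on that space, with no regularity of $\partial\Omega$.

*Step 2: the volume.* Let $\Omega_t^i=\Phi_{-t}^i(\Omega)$. By (3),
$$|\Omega^i_t|=|\Omega|+t(d-1)\int_\Omega x_i+t^2v_i+O(t^3),\qquad v_i=-\frac{d-1}2\int_\Omega\operatorname{div}(x_iV_i).$$
The linear term vanishes by the choice of origin, and $\sum_iv_i=0$ by (3).

*Step 3: optimality.* The function $u_t=(u+t\psi_i)\circ\Phi_t^i$ belongs to $H_0^m(\Omega_t^i)$. Optimality and scaling give
$$\Gamma_m(\Omega_t^i)\geq\Gamma\,\big(|\Omega|/|\Omega_t^i|\big)^{2m/d}.$$
Therefore
$$L(u_t,u_t)\geq-\frac{2m\Gamma}{d|\Omega|}\,v_i\,t^2+O(t^3).$$
The left-hand side vanishes at $t=0$, and $t$ may have either sign. So its linear term vanishes, and comparing the quadratic terms gives
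$$L_2^i(u,u)+2L_1^i(u,\psi_i)+L(\psi_i,\psi_i)\geq-\frac{2m\Gamma}{d|\Omega|}\,v_i.$$
Sum over $i$, and use (5) together with $L(u,x_i\psi_i)=0$. This yields (4). ∎

**Remark.** For $d\leq2m+1$, the choice $\psi=0$ gives no information. The best choice would be close to $2m\zeta$, but $\zeta$ does not vanish outside $\Omega$ in general. Condition (K) guarantees that enough of $\zeta$ can be recovered inside $\Omega$.

## 3. Balls and shells

**Proposition 6.** *Every ball $B$ satisfies $K_m(B)\leq2$.*

*Proof.* Let $B$ be the unit ball and $\rho=1-|x|^2$. Let $\mathcal P$ be the space of polynomials, and $\mathcal P_n$ the subspace of degree at most $n$. The space $\rho^m\mathcal P$ is dense in $H_0^m(B)$. By weak compactness, it suffices to prove (2) for $F\in(\rho^m\mathcal P)^d$.

If $H$ is a homogeneous harmonic polynomial of degree $\ell$, then
$$(-\Delta)^k(\rho^kH)=c_{k,\ell}\,H,\qquad c_{k,\ell}=4^k\,k!\,(d/2+\ell)_k.\tag{6}$$
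Indeed, only the term $(-|x|^2)^kH$ contributes, and $\Delta(|x|^{2j}H)=4j(j-1+d/2+\ell)|x|^{2j-2}H$.

The map $q\mapsto\rho^{1-m}\Delta(\rho^{m+1}q)$ is injective from $\mathcal P_{n-2}$ into $\mathcal P_n$. Its image is orthogonal to the harmonic polynomials in $L^2(B,\rho^{m-1}dx)$. By counting dimensions, this image and the harmonic polynomials of degree at most $n$ together span $\mathcal P_n$.

Since $\operatorname{div}F\in\rho^{m-1}\mathcal P$, we can therefore write
$$\operatorname{div}F=\Delta(\rho^{m+1}q)+\rho^{m-1}h,\qquad h=\sum_\ell H_\ell,$$
where each $H_\ell$ is harmonic and homogeneous of degree $\ell$. Integrating over $B$ shows that $H_0=0$. Define
$$\psi=F-\nabla(\rho^{m+1}q),\qquad\varphi=-\sum_{\ell\geq1}\frac{\rho^m\nabla H_\ell}{2m\ell}.$$
Both fields lie in $H_0^m(B)^d$ and have divergence $\rho^{m-1}h$. Also $\operatorname{curl}\psi=\operatorname{curl}F$.

Let $\chi$ be either $\varphi$ or $\psi$. We use (6), integrate by parts, and note that $c_{m,\ell-1}=2m(2\ell+d-2)\,c_{m-1,\ell}$. This gives
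$$E_m(\varphi,\chi)=\sum_{\ell\geq1}\frac{2\ell+d-2}{\ell}\,c_{m-1,\ell}\int_B\rho^{m-1}H_\ell^2\ \geq\ 2E_{m-1}(\rho^{m-1}h).$$
The middle expression does not depend on $\chi$. Hence $E_m(\varphi,\psi)=E_m(\varphi)$, and the Cauchy–Schwarz inequality gives
$$E_m(\psi)\geq E_m(\varphi)\geq2E_{m-1}(\operatorname{div}\psi).$$
By (1), it follows that $E_m(\psi)\leq2E_{m-1}(\operatorname{curl}F)$. ∎

**Lemma 7.** *Let $S=\{a<|x|<b\}$ with $a>0$, and let $B$ be a ball of the same volume. Every nonzero radial $u\in H_0^m(S)$ satisfies $E_m(u)>\Gamma_m(B)\int u^2$.*

*Proof.* For smooth compactly supported $u=U(|x|^2)$, we claim that
$$E_m(u)=4^m\int_{\mathbb R^d}|U^{(m)}(|x|^2)|^2\,|x|^{2m}\,dx.\tag{7}$$
This follows by induction on $m$, in all dimensions at once. Indeed, $E_m(u)=\sum_jE_{m-1}(2x_jU')$. For radial $f$ we have $\Delta(x_jf)=x_j\Delta_{d+2}f$, where $\Delta_{d+2}$ is the radial Laplacian in dimension $d+2$. So the case $(m,d)$ reduces to the case $(m-1,d+2)$.

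By density, (7) holds for radial $u\in H_0^m(S)$. Use the variable $v=|x|^d$, and put $\eta(v)=|x|^m|U^{(m)}(|x|^2)|$. Then
$$E_m(u)=4^m\omega_d\int\eta^2\,dv,\qquad\int u^2=\omega_d\int u^2\,dv.$$
Taylor's formula at the outer boundary gives, with $c=2/(d\,(m-1)!)$,
$$|u(v)|\leq c\int_v^{b^d}k(v,y)\,\eta(y)\,dy,\qquad k(v,y)=\big(y^{2/d}-v^{2/d}\big)^{m-1}\,y^{(2-d-m)/d}.$$

Centre $B$ at the origin, so that $B=\{v<b^d-a^d\}$. On $B$, define
$$\tilde u(v)=c\int_v^{b^d-a^d}k(v,y)\,\eta(y+a^d)\,dy.$$
Approximate $\eta$ in $L^2$ by functions in $C_c^\infty(a^d,b^d)$. The corresponding functions $\tilde u$ are polynomials in $|x|^2$ near the origin and belong to $C_c^\infty(B)$. So (7) shows that $\tilde u\in H_0^m(B)$ and $E_m(\tilde u)=E_m(u)$.

Since $d\geq2$, the map $y\mapsto y^{2/d}$ is concave and the exponent $2-d-m$ is negative. Hence $k(v,y)>k(v+a^d,y+a^d)$ for $0<v<y$. Thus $\tilde u(v)\geq|u(v+a^d)|$, with strict inequality on a set of positive measure. We conclude that $\int\tilde u^2>\int u^2$. ∎

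## 4. Proofs of Theorems 1, 2 and 3

*Proof of Theorem 1.* The statement about balls is Proposition 6.

Let $\Omega$ be an optimal shape satisfying (K). Put its barycentre at $0$, and let $u$ and $\zeta$ be as in Proposition 5. Write $K=K_m(\Omega)$.

Apply (2) to $F=xu$, and call the resulting field $\psi_0$. Then $\mathbb P\psi_0=\zeta$, so
$$E_m(\zeta,\psi_0)=E_m(\zeta),\qquad E_m(\psi_0)\leq K\,E_m(\zeta).$$
Taking $\psi=(2m/K)\psi_0$ in (4), we obtain
$$\Gamma\int|\psi|^2\ \leq\ m\Big(2m+2-d-\frac{4m}K\Big)E_m(\zeta)\ \leq\ 0.$$
Hence $\psi_0=0$, and so $\operatorname{curl}(xu)=0$. This says that $R_{ji}u=0$ for all $i,j$. Therefore $u$ is radial.

Let $\Omega'$ be a component of $\Omega$ on which $u$ does not vanish identically. The restriction of $u$ is an eigenfunction on $\Omega'$, so $\Gamma_m(\Omega')\leq\Gamma_m(\Omega)$. Optimality and scaling force $|\Omega'|=|\Omega|$. Thus $\Omega$ is connected.

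The function $u$ is real analytic in $\Omega$, so it is nonzero almost everywhere there. Up to a null set, $\Omega$ therefore coincides with the radial set $\{u\neq0\}$.

The set $\{|x|:x\in\Omega\}$ is an interval, with endpoints $a<b$. Since $\Omega$ is open, it meets every sphere of radius $r\in(a,b)$ in a set of positive surface measure. It follows that $\Omega$ coincides almost everywhere with $S=\{a<|x|<b\}$.

If $a>0$, then $\Omega\subseteq S$, and Lemma 7 contradicts optimality. Hence $a=0$, and $\Omega$ is a ball up to a null set. ∎

*Proof of Theorem 2.* We first show that, for $v\in C_c^\infty(\alpha,\beta)$,
$$\int_\alpha^\beta|v^{(m)}|^2\geq(2m)!\int_\alpha^\beta\frac{v^2}{(t-\alpha)^m(\beta-t)^m}.\tag{8}$$
By scaling we may take the interval $(-1,1)$. Consider the operator
$$Tq=(-1)^m\big((1-t^2)^mq\big)^{(2m)}$$
on polynomials. It is symmetric in $L^2((1-t^2)^m dt)$, and its quadratic form is $\int|((1-t^2)^mq)^{(m)}|^2$. It is triangular on the monomials, with diagonal entries $(2m+n)!/n!$ for $n\geq0$. Hence $T\geq(2m)!$. Approximating $v/(1-t^2)^m$ by polynomials in $C^m[-1,1]$ gives (8).

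For $x\in\Omega$ and a unit vector $\theta$, let $a(x,\theta)$ be the distance from $x$ to $\partial\Omega$ in the direction $\theta$. Put $b(x,\theta)=a(x,-\theta)$. Let $u\in C_c^\infty(\Omega)$, and apply (8) on every chord of $\Omega$ parallel to $\theta$:
$$\int|(\theta\cdot\nabla)^mu|^2\geq(2m)!\int_\Omega u^2\,(ab)^{-m}.$$

Let $\sigma$ be the normalised measure on the unit sphere. We have
$$\int(\theta\cdot\xi)^{2m}\,d\sigma=\frac{(1/2)_m}{(d/2)_m}\,|\xi|^{2m},\qquad(2m)!=4^m\,m!\,(1/2)_m.$$
Averaging in $\theta$ therefore gives
$$E_m(u)\geq c_{m,0}\int_\Omega u^2\Big(\int(ab)^{-m}\,d\sigma\Big)dx,$$
with $c_{m,0}=4^m\,m!\,(d/2)_m$ as in (6).

The part of $\Omega$ visible from $x$ has volume $\omega_d\int a^d\,d\sigma$. By the inequalities of Jensen and Cauchy–Schwarz,
$$\int(ab)^{-m}\,d\sigma\ \geq\ \Big(\int(ab)^{d/2}\,d\sigma\Big)^{-2m/d}\ \geq\ \Big(\int a^d\,d\sigma\Big)^{-2m/d}\ \geq\ \Big(\frac{\omega_d}{|\Omega|}\Big)^{2m/d}.$$
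This proves the first inequality of the theorem.

For the second, let $B$ be the unit ball and use the test function $\rho^m=(1-|x|^2)^m$. By (6),
$$\Gamma_m(B)\ \leq\ c_{m,0}\,\frac{\int_B\rho^m}{\int_B\rho^{2m}}\ =\ c_{m,0}\prod_{k=m+1}^{2m}\Big(1+\frac d{2k}\Big).$$
The product is less than $2^{d/2}$, because $\sum_{k=m+1}^{2m}1/k<\log2$. ∎

*Proof of Theorem 3.* The first statement follows from the second with $p(t)=t^{2m}-\Gamma_m(B)$. To prove the second, let $B$ be the unit ball and write $Q(u)=\int p(|\xi|)|\hat u|^2$. Since $p$ is real, $Q$ is also nonnegative on complex valued functions in $C_c^\infty(B)$.

Let $u\in C_c^\infty(\Omega)$ and fix a unit vector $\theta$. The support of $u$ has diameter less than $2$. So it lies in a slab $\{|x\cdot\theta-c|\leq r\}$ with $r<1$. The function
$$f(t)=e^{\mathrm ict}\,\hat u(t\theta)$$
is then the Fourier transform of a smooth function supported in $[-r,r]$. Write $f=f_e+f_o$ for its even and odd parts, and set
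$$\hat u_e(\xi)=f_e(|\xi|),\qquad\hat u_o(\xi)=\frac{\xi_1}{|\xi|}\,f_o(|\xi|).$$

These are Schwartz functions, and they extend to entire functions on $\mathbb C^d$. Since $|\operatorname{Im}\sqrt{z\cdot z}|\leq|\operatorname{Im}z|$, the extensions are bounded by $C(1+|z|)e^{r|\operatorname{Im}z|}$. By the Paley–Wiener–Schwartz theorem, $u_e$ and $u_o$ belong to $C_c^\infty(B)$.

The even and odd parts are orthogonal for an even weight, so
$$\frac{d\,\omega_d}2\int_{\mathbb R}p(|t|)\,|\hat u(t\theta)|^2\,|t|^{d-1}\,dt=Q(u_e)+d\,Q(u_o)\geq0.$$
The average of the left-hand side over $\theta$ is $Q(u)$. Hence $Q(u)\geq0$. ∎

## 5. Consequences

Proposition 5 gives information on an optimal shape even when (K) is unavailable.

**Corollary 8.** *Let $\Omega$ be an optimal shape with barycentre $0$, and let $u$ be a first eigenfunction. Then either $\Omega$ is a ball up to a null set, or*
$$0<E_{m-1}\big(\operatorname{curl}(xu)\big)<\frac{2m+2-d}{4m}\,E_m(xu).$$

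*Proof.* Put $W=E_{m-1}(\operatorname{curl}(xu))=E_m(\zeta)$. If $W=0$, then $u$ is radial, and the end of the proof of Theorem 1 applies. Otherwise, take $\psi=2mW\,xu/E_m(xu)$ in (4). This gives
$$m(2m+2-d)\,W-\frac{4m^2W^2}{E_m(xu)}\ \geq\ \Gamma\int|\psi|^2\ >\ 0.\qquad∎$$

For $d\geq2m+2$ the second alternative is impossible, which justifies the last sentence of the remark after Theorem 1.

Theorem 3 does not require $p$ to be monotone. It therefore applies to problems in which the first eigenfunction of the ball need not be radial.

**Corollary 9.** *In every dimension, among bounded open sets of given diameter, the ball minimises:*

1. *the first Dirichlet eigenvalue of $(-\Delta)^mu=\Lambda(-\Delta)^lu$, for all $0\leq l<m$;*
2. *the lowest eigenvalue of the clamped plate operator $\Delta^2+\tau\Delta$, for every tension or compression $\tau\in\mathbb R$;*
3. *the first eigenvalue of the restricted fractional Laplacian $(-\Delta)^s$, for every real $s>0$.*

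*Proof.* Let $\Lambda$ be the relevant eigenvalue of the ball. Apply Theorem 3 with $p(t)$ equal to $t^{2m}-\Lambda t^{2l}$, to $t^4-\tau t^2-\Lambda$, and to $t^{2s}-\Lambda$, respectively. ∎
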